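\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\cZ{\mathcal{Z}}
\def\sK{\mathsf{K}}
\def\eps{\varepsilon}
\def\les{\lesssim}
\def\Ent{\mathrm{Ent}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Sharp rates and sharp tails in the large-scale regularity of the optimal matching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal form of the estimates of Goldman, Huesmann and Otto for the optimal transport map from the Lebesgue measure to a Poisson point process on a large two-dimensional torus. The cubed logarithms in these estimates were expected to reduce to simple logarithms. This is true for the shift but false for the excess. Uniformly over the scales $\ell$, the exact rate for the excess is $\frac1{2\pi}\log\ell\,\log\log\log\ell$, and an integral test decides which rates are admissible. We also prove that the minimal radius has Gaussian tails, and we compute the probability of a large shift or a large excess, including the constant term in its expansion. This constant is invisible to the linearized equation. We obtain it by solving explicitly a nonlinear variational problem for the entropy.
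\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mu$ be a Poisson point process of unit intensity on the torus $Q_L=[-\frac L2,\frac L2)^2$, extended periodically to $\R^2$. Let $T=\nabla\psi$, with $\psi$ convex, be the optimal map for the periodic quadratic cost from the constant density $\kappa:=\mu(Q_L)/L^2$ to $\mu$. The cost per unit volume diverges like $\frac1{2\pi}\log L$, see \cite{AKT,AST}, so that locally $T$ can be close to the identity only after a shift. Given such a shift $x_L$, we define the excess at scale $\ell$ by
\[
 \cE(\ell):=\fint_{B_\ell(x_L)}|T-(x-x_L)|^2 .
\]
The main result of Goldman, Huesmann and Otto \cite[Theorem 1.1]{GHO18} provides a shift $x_L$ and a random radius $r_*$ with $\sup_L\EE[\exp(cr_*^2/\log 2r_*)]<\infty$ such that, if $r_*$ is small compared to $L$,\footnote{We write $A\les B$ if $A\le CB$ with a universal constant $C$, and $A\sim B$ if $A\les B\les A$. The letters $c$ and $C$ stand for positive universal constants which may change from line to line.}
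\begin{equation}\label{old}
 |x_L|^2\les r_*^2\log^3\frac L{r_*}\qquad\text{and}\qquad \cE(\ell)\les r_*^2\log^3\frac\ell{r_*}\quad\text{for all } 2r_*\le\ell\le L.
\end{equation}
They expected both bounds to hold with the first power of the logarithm. Later, the shift was identified with the solution of the linearized equation \cite{GHO21}, and Goldman and Huesmann \cite{GH22} deduced moment bounds and Gaussian fluctuations, see also \cite{GHO23}. These works give the first power of the logarithm for the moments of $|x_L|^2$, and for those of $\cE(\ell)$ at each \emph{fixed} scale. For other power costs we refer to \cite{AGGT,GKT}.

We determine here the correct rate for all scales simultaneously, and the correct stochastic integrability. We choose
\[
 x_L:=\nabla\psi^*(0),
\]
where $\psi^*$ is the Legendre transform of $\psi$. This is the natural meaning of $T^{-1}(0)$, and it is almost surely well defined by stationarity. Other choices are discussed in Remark \ref{rem:centre}. Our first result improves the two rates in \eqref{old}, the integrability of $r_*$ and the norm.

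\begin{theorem}\label{theo:bounds}
There exist $c>0$ and, for each $L\ge2$, a random variable $r_*\ge1$ with $\sup_L\EE[\exp(cr_*^2)]<\infty$ such that whenever $2r_*\le\ell\le L$,
\begin{align}
 |x_L|^2&\les r_*^2\log\frac L{r_*},\label{main1}\\
 \cE(\ell)&\les\Big(r_*^2+\log\log\log\frac{16\ell}{r_*}\Big)\log\frac\ell{r_*},\label{main2}\\
 \sup_{B_\ell(x_L)}|T-(x-x_L)|&\les r_*\log\frac\ell{r_*}.\label{main3}
\end{align}
\end{theorem}

The triple logarithm in \eqref{main2} cannot be removed. In fact we can say exactly which rates are admissible.

\begin{theorem}\label{theo:test}
Let $h:[e,\infty)\to[1,\infty)$ be nondecreasing and unbounded, and let $\mathcal A(\ell_0,L)$ be the event that
\[
 \cE(\ell)\le\frac1{2\pi}\,h(\ell)\log\ell\qquad\text{for all }\ell_0\le\ell\le L.
\]
If $\int_e^\infty h\,e^{-h}\frac{d\ell}{\ell\log\ell}<\infty$, then $\lim_{\ell_0\to\infty}\liminf_{L\to\infty}\PP[\mathcal A(\ell_0,L)]=1$. Otherwise $\lim_{L\to\infty}\PP[\mathcal A(\ell_0,L)]=0$ for every $\ell_0$.
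\end{theorem}

Thus the rate $a\log\ell\,\log\log\log\ell$ is admissible if and only if $a>\frac1{2\pi}$. In particular the second estimate in \eqref{old} with a simple logarithm fails for every tight family of radii $r_*$.

Our main result gives the probability that the shift or the excess is large.

\begin{theorem}\label{theo:tails}
Consider a sequence of parameters $(t,\ell,L)$ with $t\ge1$ and $\ell/t\to\infty$, in one of the following two cases:
\begin{align*}
 &\cZ=|x_L|,&&\ell=L,&&\gamma=\log\frac{16\sqrt\pi}{\Gamma(1/4)^2};\\
 &\cZ=\cE(\ell)^{\frac12},&&\ell\le L/100,&&\gamma=\log8-\frac34 .
\end{align*}
\begin{enumerate}
\item[(i)] If $t/\log^{\frac12}\ell\to\infty$, then
\[
 \PP[\cZ\ge t]=\exp\Big(-(1+o(1))\frac{2\pi t^2}{\log(\ell/t)}\Big).
\]
\item[(ii)] If $t/\log^{\frac32}\ell\to\infty$, then
\[
 \PP[\cZ\ge t]=\exp\Big(-\frac{2\pi t^2}{\log(\ell/t)+\log\log(\ell/t)+\gamma+o(1)}\Big).
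\]
\end{enumerate}
\end{theorem}

Taking $t^2=r^2\log(\ell/r)$ in (i) gives $\PP[\cZ^2\ge r^2\log(\ell/r)]=e^{-(2\pi+o(1))r^2}$ as $r\to\infty$ and $\ell/r\to\infty$. The Gaussian integrability of $r_*$ in Theorem \ref{theo:bounds} is therefore optimal. For $t\les\log^{3/2}\ell$ we obtain only the leading order.

\subsection{Main ideas for the proofs}

\subsubsection{The stochastic part}
The linearized displacement is the electric field generated by the points of $\mu$. Its average over the circle of radius $R$ has independent increments in $R$ and behaves like a planar Brownian motion in the time $\log R$, as the circle averages of the Gaussian free field do. A related filtration by scales, in Fourier variables, is used in \cite{AGGT}. Theorem \ref{theo:test} is Kolmogorov's test for this Brownian motion.

The cheapest way to force a displacement $t$ is to tilt the intensity of $\mu$ by a dipole of strength $\lambda\approx4\pi t/\log(\ell/t)$. The tilt is small at distances much larger than $\lambda$, and of order one in a core of size $\lambda$. We prove the regularity estimates directly under such tilted measures. They show that the far region is Gaussian and that the core contributes a factor $e^{O(\lambda^2)}$. This is exactly the precision at which the constant $\gamma$ appears.

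\subsubsection{The deterministic part}
There are three ingredients. The first is a linearization result, Proposition \ref{prop:lin}. It is essentially \cite[Theorem 1.2]{GHO21} and \cite[Theorem 4.1]{GH22}. We need it with two parameters and give a short two-dimensional proof, based on the harmonic approximation theorem of \cite{GHO21}.

The second is Lemma \ref{lem:local}, by which the contribution of the core depends only on the nearby points. We may then compute it on a torus of size comparable to $\lambda$, where Sanov's theorem applies.

This leads to the third and main ingredient, Proposition \ref{prop:F}, in which we maximize the displacement minus the entropy. In terms of $\psi$ the entropy is $-\int\log\det\nabla^2\psi$. The problem is thus concave, and its Euler-Lagrange equation is Abreu's equation from K\"ahler geometry, with a dipole source. In two dimensions, Joyce's construction \cite{Joyce,Don} produces local solutions of this equation from axisymmetric harmonic functions in $\R^3$. We show that the Newtonian potential of a circle produces the global optimizer. The outcome is that the nonlinearity acts exactly like a cutoff of the linear field at distance $\lambda/(32\pi)$. The splitting into a logarithm, a geometric constant and a core constant is reminiscent of Ginzburg-Landau vortices \cite{BBH}.

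\subsection{Outline}
Section \ref{sec:prelim} contains the notation and the basic facts on optimal transport and on tilted Poisson processes. The three deterministic ingredients are proved in Section \ref{sec:det}. In Section \ref{sec:appl} we prove Theorems \ref{theo:bounds}, \ref{theo:test} and \ref{theo:tails}, in this order.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $B_R(z)$ for open discs, $B_R=B_R(0)$, $\chi_A$ for indicator functions and $v^\perp$ for the rotation of $v$ by $\pi/2$. Integrals of periodic quantities are taken over one period. We fix a smooth radial probability density $\eta$ supported in $B_2\setminus B_1$ and set $\eta_R=R^{-2}\eta(\cdot/R)$.

Let $G_L$ be the periodic solution of $\Delta G_L=\delta_0-L^{-2}$ with mean zero. By Kronecker's limit formula,
\begin{equation}\label{green}
 G_L(y)=\frac1{2\pi}\Big(\log\frac{|y|}L+g_0\Big)+O\Big(\frac{|y|^2}{L^2}\Big),\qquad g_0=\log\frac{\Gamma(1/4)^2}{2\sqrt\pi},
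\end{equation}
with a smooth remainder. Let $K_L=\nabla G_L$ and $K(y)=\frac y{2\pi|y|^2}$. On $Q_L$ we have $|K_L-K|\les|y|/L^2$ and $|\nabla K_L|\les|y|^{-2}$. For a periodic measure $\mu$ and $R<L/2$ we set
\[
 H_R(z):=\int_{z+Q_L}(K_L-K\chi_{B_R})(z-y)\,d\mu(y).
\]
By the mean value property, this is the average of $K_L*\mu$ over $\partial B_R(z)$. Hence $\tilde H_R(z):=\eta_R*K_L*\mu(z)$ is an average of $H_s(z)$ over $R\le s\le2R$. For $r<R$,
\[
 H_r(z)-H_R(z)=\int_{B_R(z)\setminus B_r(z)}K(z-y)\,d\mu(y).
\]
We omit the argument when $z=0$.

\subsection{The optimal transport problem}
We use the standard facts on optimal maps and on Alexandrov solutions from \cite{Cordero,Fig,Vil}. Let $\mu$ be a $Q_L$-periodic measure with $\kappa=\mu(Q_L)/L^2>0$. There is a convex function $\psi$, unique up to a constant, such that $\psi-\frac12|x|^2$ is periodic and $T=\nabla\psi$ pushes $dx$ forward to $\mu/\kappa$. It depends continuously on $\mu$. If $\mu=0$ we set $T(x)=x$. The Monge-Amp\`ere measure of $\phi:=\psi^*$ is $\mu/\kappa$. We call
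\[
 V(y):=\partial\phi(y)-y
\]
the displacement. It is single valued almost everywhere, $|V|\le L$, and $x_L=V(0)$. Suprema and infima involving $V$ are taken over all its values.

\begin{lemma}\label{lem:mono}
For $p\in\R^2$ let $E(R,p):=R^{-2}\int_{B_{2R}(p)}|T-x+p|^2$.
\begin{enumerate}
\item[(i)] If $E(R,p)\le cR^2$, then $\sup_{\bar B_R}|V-p|\le R$ and $\fint_{B_R}|V-p|^2\les E(R,p)$.
\item[(ii)] If $|V-p|\le\Lambda$ on $\bar B_{R+\Lambda}$, then $|T-x+p|\le\Lambda$ on $B_R(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
After a translation in $x$ we may assume $p=0$. Let $x=y+t\omega\in\partial\phi(y)$ with $|\omega|=1$ and $t>0$, and let $0<s\le t$. For almost every $x'\in B_{s/4}(y+\frac s2\omega)$, monotonicity gives
\[
 (T(x')-x')\cdot(x'-x)\ge(x'-y)\cdot(x-x')\ge\frac s4\Big(t-\frac s4\Big)\ge\frac s4|x'-x|.
\]
Hence $s\les\fint_{B_s(y)}|T-x|$. For $y\in\bar B_R$ and $s=\min(t,R)$ this yields $s^4\les R^2E(R,0)$, so that $s=t<R$. The $L^2$ bound then follows from the Hardy-Littlewood maximal inequality.

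For (ii), let $x\in\partial\phi(y)$ with $|y|>R+\Lambda$. Monotonicity of $\partial\phi$ along the ray through $y$ gives $x\cdot y/|y|\ge R$. Thus $T(B_R)\subset\bar B_{R+\Lambda}$, and we conclude since $x-T(x)\in V(T(x))$.
\end{proof}

For smooth $v$ one has the classical identity $\det\nabla^2v=\partial_{12}(\partial_1v\,\partial_2v)-\frac12\partial_{22}(\partial_1v)^2-\frac12\partial_{11}(\partial_2v)^2$. We apply it to a mollification of $v=\phi-\frac12|y|^2-p\cdot y$ and use the weak continuity of the Monge-Amp\`ere measure. For every convex $\phi$ with Monge-Amp\`ere measure $\nu$, every $p\in\R^2$ and every $\zeta\in C_c^\infty(\R^2)$, we obtain
\begin{equation}\label{identity}
 \int\zeta\,d(\nu-1)+\int\nabla\zeta\cdot V=-\frac12\int\nabla^2\zeta\big((V-p)^\perp,(V-p)^\perp\big).
\end{equation}
In the periodic setting this also holds for smooth periodic $\zeta$.

For a disc or a square $O$ we let $\kappa_O=\mu(O)/|O|$ and
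\[
 D_\mu(O):=\frac1{|O|}W_2^2(\chi_O\mu,\kappa_O\chi_O)+|O|(\kappa_O-1)^2 .
\]
We use the following special case of the harmonic approximation theorem \cite[Theorem 1.4]{GHO21}.

\begin{theorem}\label{theo:harm}
For every $\tau>0$ there exist $\eps(\tau)>0$ and $C(\tau)$ with the following property. Let $T$ be the gradient of a convex function, let $\nu=T\#dx$, and let $E=R^{-2}\int_{B_R\cup T^{-1}(B_R)}|T-x|^2$ and $D=D_\nu(B_R)$. If $E+D\le\eps(\tau)R^2$, then there is a function $\Phi$ with
\[
 \fint_{B_{R/6}}|T-x-\nabla\Phi|^2\le\tau E+C(\tau)D,\qquad\sup_{B_{R/6}}\big(|\nabla\Phi|^2+R^2|\nabla^2\Phi|^2\big)\les E+D.
\]
\end{theorem}

\subsection{Tilted Poisson processes and concentration}
For a bounded periodic function $f$, let $\PP^f$ be the law of the Poisson process with intensity $e^f$ on the torus, so that
\begin{equation}\label{RN}
 \frac{d\PP^f}{d\PP}=\exp\Big(\int f\,d\mu-\int(e^f-1)\Big).
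\end{equation}
For $\lambda\ge1$ we call $f$ a \emph{$\lambda$-tilt} if $|f(y)|\le C_0\lambda/(\lambda+|y|)$ on $Q_L$. Here $C_0$ is a fixed universal constant, large enough to cover the tilts of Section \ref{sec:tails}. The function $f=0$ is a $1$-tilt. For a $\lambda$-tilt $f$ and a bounded $\R^2$-valued function $g$, Bernstein's inequality reads
\begin{equation}\label{bernstein}
 \PP^f\Big[\Big|\int g\,d\mu-\int ge^f\Big|\ge u\Big]\le4\exp\Big(-c\min\Big\{\frac{u^2}{\|g\|_2^2},\frac u{\|g\|_\infty}\Big\}\Big).
\end{equation}
The next lemma follows the argument of \cite[Remark 4.7]{AST} and \cite{GHO18}.

\begin{lemma}\label{lem:data}
Let $f$ be a $\lambda$-tilt. Let $O$ be a disc of radius $R\in[2,L/20]$, or let $O=Q_L$ and $R=L$. Then
\[
 \PP^f[D_\mu(O)\ge s]\le e^{-cs}\qquad\text{for }C(\lambda^2+\log R)\le s\le R^2.
\]
\end{lemma}
\begin{proof}
We have $\int_O|e^f-1|\les\lambda R$. By \eqref{bernstein}, $|O|(\kappa_O-1)^2\le s/4$ outside an event of probability $4e^{-cs}$. We condition on such a value of $\mu(O)$, so that $\kappa_O\sim1$. The points are then independent, with density proportional to $e^f\sim1$. By the Holley-Stroock perturbation lemma, their joint law satisfies a logarithmic Sobolev inequality with constant $CR^2$. The distance $W:=W_2(\chi_O\mu,\kappa_O\chi_O)$ is a $1$-Lipschitz function of the points, so it exceeds its mean by $u$ with probability at most $e^{-cu^2/R^2}$.

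It remains to check that the mean of $W^2$ is at most $CR^2(\lambda^2+\log R)$. Let $\Pi$ be the averaging operator on a partition of $O$ into cells with diameter and area of order one. Let $\|\cdot\|_*$ be the seminorm dual to $\|\nabla\cdot\|_{L^2(O)}$ on functions of mean zero. The inequality $W_2(\nu,\kappa_O)\le2\kappa_O^{-1/2}\|\nu\|_*$ of \cite{Peyre} gives $W^2\les R^2+\|\Pi\mu\|_*^2$. Since $\|\Pi\delta_y\|_*^2\les\log R$, independence bounds the mean of $\|\Pi\mu\|_*^2$ by $CR^2\log R+C\|\Pi(e^f-1)\|_*^2$. By the Sobolev inequality, $\|\Pi(e^f-1)\|_*\les R^{2/3}\|e^f-1\|_{L^{3/2}(O)}\les\lambda R$.
\end{proof}

\section{The deterministic results}\label{sec:det}

\subsection{Linearization at good points}
Let $1\le r\le L/100$ and $0<b\le r^2$, and set $\beta(R):=b\log(eR/r)$. Note that $\beta(R)\le R^2$ for $R\ge r$. We say that a point $z$ is \emph{$(r,b)$-good} if
\[
 D_\mu(Q_L)\le\eps_0\beta(L)\quad\text{and}\quad D_\mu(B_R(z))\le\eps_0\beta(R)\ \text{ for all dyadic }R\in[r,L/20].
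\]
The small universal constant $\eps_0$ is fixed in the next proof. If $b=r^2$ we say that $z$ is \emph{$r$-good}.

\begin{proposition}\label{prop:lin}
Let $z$ be $(r,b)$-good. There are vectors $p_R$, equal to zero for $R\ge L/20$, such that for all $R\ge r$
\begin{equation}\label{lin1}
 \sup_{\bar B_R(z)}|V-p_R|\le R,\qquad\fint_{B_{2R}(z+p_R)}|T-x+p_R|^2\les\beta(R),\qquad\mu(B_R(z))\les R^2,
\end{equation}
and for $r\le R\le L/20$
\begin{equation}\label{lin2}
 |\eta_R*V(z)-\tilde H_R(z)|\les\frac{\beta(R)}R,\qquad|p_R-\tilde H_R(z)|^2\les\beta(R).
\end{equation}
Moreover,
\begin{equation}\label{lin3}
 \sup_{\bar B_r(z)}|V-H_r(z)|\les r.
\end{equation}
\end{proposition}
\begin{proof}
We may assume $z=0$. Since $L^2(\kappa-1)^2\le\eps_0\beta(L)$, we have $D_{\mu/\kappa}(B_R)\les\eps_0\beta(R)$ for all dyadic $R\in[r,L/20]$.

\medskip\noindent{\it Step 1.} [Campanato iteration] Let $R$ be such a radius, let $\theta\le1/32$ be dyadic, and assume that $E(R,p)/R^2$ and $\eps_0$ are small in terms of $\theta$. By Lemma \ref{lem:mono}(i), Theorem \ref{theo:harm} applies to $T(\cdot+p)$ with $E\le E(R,p)$ and $\tau=\theta^4$. For $p'=p-\nabla\Phi(0)$ we get $|p'-p|^2\les E(R,p)+\eps_0\beta(R)$, in particular $|p'-p|\le\theta R$, and then
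\[
 E(\theta R,p')\le C\theta^2E(R,p)+C(\theta)\eps_0\beta(R).
\]
We fix $\theta$ such that $C\theta^2\le\frac12$.

Let $R_0$ be the largest dyadic number not exceeding $L/20$. By periodicity, $E(R,0)\les\eps_0\beta(L)$ for all $R\ge R_0$. We iterate along $R_k=\theta^kR_0\ge r$, starting from $p_{R_0}=0$. Since $\beta(R_i)\les(1+k-i)\beta(R_k)$ for $i\le k$, we obtain
\[
 E(R_k,p_{R_k})\les\eps_0\sum_{i\le k}2^{i-k}\beta(R_i)\les\eps_0\beta(R_k).
\]
The smallness assumption is thus preserved if $\eps_0$ is small. Let $p_R=p_{R_k}$ for $R_{k+1}<R\le R_k$ and $p_R=0$ for $R>R_0$. Then $E(R,p_R)\les\eps_0\beta(R)$ for all $R\ge r$. Lemma \ref{lem:mono}(i) and the equality $\mu(B_R)=\kappa|\partial\phi(B_R)|$ give \eqref{lin1}. We also have
\begin{equation}\label{lin4}
 \fint_{B_R}|V-p_R|^2+|p_R-p_{2R}|^2+|p_R-\eta_R*V(0)|^2\les\beta(R).
\end{equation}

\medskip\noindent{\it Step 2.} [Identification of the shift] We use \eqref{identity} with $\zeta$ a component of $((\eta_R-\eta_{2R})*K)(-\,\cdot)$. This function is odd, it is supported in $\bar B_{4R}$ by Newton's theorem, and $|\nabla^2\zeta|\les R^{-3}$. Since $\Delta K=\nabla\delta_0$ and $V$ is a gradient, we find
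\begin{equation}\label{lin5}
 \big|(\eta_R-\eta_{2R})*V(0)-\kappa^{-1}(\tilde H_R-\tilde H_{2R})\big|\les R^{-3}\int_{B_{4R}}|V-p_{4R}|^2\les\frac{\beta(R)}R .
\end{equation}
For $R\sim L$, the periodic test function $\eta_R*K_L$ gives in the same way $|\eta_R*V(0)-\kappa^{-1}\tilde H_R|\les\beta(L)/L$. Summing over the scales, we get $|\kappa\,\eta_R*V(0)-\tilde H_R|\les\beta(R)/R$. The factor $\kappa$ can be removed because, by \eqref{lin4},
\[
 |\kappa-1|\,|\eta_R*V(0)|\les\frac{\beta(L)}L\log\frac LR\les\frac{\beta(R)}R .
\]
Together with \eqref{lin4} this proves \eqref{lin2}. Finally \eqref{lin3} follows from \eqref{lin1}, \eqref{lin2} and $|\tilde H_r-H_r|\les\mu(B_{2r})/r\les r$.
\end{proof}

We split the excess into a mean and an oscillation,
\[
 \xi_\ell:=\fint_{B_\ell(x_L)}\big(T-(x-x_L)\big),\qquad\cO(\ell):=\cE(\ell)-|\xi_\ell|^2=\inf_{p}\fint_{B_\ell(x_L)}|T-x+p|^2 .
\]
If $0$ is $(r,b)$-good and $\ell\ge r$, then $B_\ell(x_L)\subset B_{2\ell}(p_\ell)$ by \eqref{lin1}, and therefore
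\begin{equation}\label{osc}
 \cO(\ell)\les\beta(\ell),\qquad\cE(\ell)\les\beta(\ell)+|x_L-p_\ell|^2 .
\end{equation}
We say that $\mu$ is \emph{$r$-regular} if $0$ is $r$-good and
\begin{equation}\label{regular}
 \sup_{\bar B_R}|V-x_L|\le C_1r\log\frac{eR}r\qquad\text{for all }R\ge r.
\end{equation}
The universal constant $C_1$ is fixed in Lemma \ref{lem:reg}.

\begin{lemma}\label{lem:mean}
Let $\mu$ be $r$-regular, let $\ell\ge r$ and set $\Lambda=r\log(e\ell/r)$. Then $|T-(x-x_L)|\les\Lambda$ on $B_\ell(x_L)$. If moreover $\ell\le L/20$, then for every $0<\rho\le\ell$
\begin{equation}\label{mean}
 \xi_\ell=x_L-H_\rho+\int\Big(\Big(1-\frac{|y|^2}{\ell^2}\Big)_+-\chi_{B_\rho}\Big)K(-y)\,d\mu(y)+O\Big(\frac{\Lambda^2}\ell\Big).
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:mono}(ii) and \eqref{regular} with $R=C\ell$. For almost every $x\in B_\ell$, Young's inequality and convexity give, with $y=T(x_L+x)$,
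\[
 0\le\psi(x_L+x)+\phi(x)-(x_L+x)\cdot x\le(V(x)-x_L)\cdot(x-y)\les\Lambda^2 .
\]
We average the gradient of this function over $B_\ell$ and use the divergence theorem. This gives $|\xi_\ell-x_L+\fint_{B_\ell}V|\les\Lambda^2/\ell$.

Next we argue as for \eqref{lin5}, with $\chi_{B_\ell}/|B_\ell|-\eta_\ell$ in place of $\eta_R-\eta_{2R}$. The Hessian of the test function is now a measure of total mass $\les1/\ell$. After mollification this is enough, because $|V-x_L|\les\Lambda$ on $B_{3\ell}$. Using also \eqref{lin2} and $|\kappa-1|\les\Lambda/\ell$, we obtain $|\fint_{B_\ell}(V-K_L*\mu)|\les\Lambda^2/\ell$. Finally $\fint_{B_\ell}K_L*\mu=\fint_{B_\ell}H_{|z|}\,dz$, and the integral in \eqref{mean} equals $H_\rho-\fint_{B_\ell}H_{|z|}\,dz$.
\end{proof}

\subsection{Locality}

\begin{lemma}\label{lem:local}
For all $a\ge1$ and $\delta>0$ there is $m_0$ such that the following holds for $m\ge m_0$. Let $\phi_1,\phi_2$ be convex functions on $\R^2$ whose Monge-Amp\`ere measures are proportional on $B_m$, with a ratio within $1/m$ of one. Assume that $V_i=\partial\phi_i-y$ satisfy
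\[
 \sup_{B_R}|V_i|\le a\log(eR)\ \text{ for }R\ge1,\qquad|\eta_R*(V_1-V_2)(0)|\le aR^{-\frac12}\ \text{ for }1\le R\le\frac m2 .
\]
Then $V_1(0)\subset V_2(\bar B_\delta)+B_\delta$.
\end{lemma}
\begin{proof}
Subdifferentials converge as graphs under locally uniform convergence of convex functions. By compactness it is therefore enough to treat $m=\infty$ and to show that $w:=\phi_1-\phi_2$ is then constant.

Let $\phi=\frac12(\phi_1+\phi_2)$ and $V=\frac12(V_1+V_2)$. We write $\preceq$ for inequalities which hold for all $R\ge2$, up to a factor $C(a)\log^C(eR)$. We claim that if $0\le\alpha<1$ and $\fint_{B_R}|\nabla w|^2\preceq R^{-2\alpha}$, then there are constants $w_R$ with
\begin{equation}\label{boot}
 \fint_{B_R}|w-w_R|^2\preceq R^{-2\alpha}\qquad\text{and}\qquad\fint_{B_R}|\nabla w|^2\preceq R^{-1-\alpha}.
\end{equation}
The assumption holds for $\alpha=0$, hence for $\alpha=\frac12$, and hence for $\alpha=\frac34$. We then find a circle of radius between $R/2$ and $R$ on which the integral of $|w-w_R|^2+|\nabla w|^2$ is $\preceq R^{-1/2}$. The oscillation of $w$ on this circle tends to zero as $R\to\infty$. By the comparison principle for Alexandrov solutions, $w$ is constant. It remains to prove \eqref{boot}.

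\medskip\noindent{\it Step 1.} Subtracting the identities \eqref{identity} for $\phi_1$ and $\phi_2$ gives $\int w\Delta\zeta=\int\nabla^2\zeta(V^\perp,\nabla w^\perp)$. Let $\zeta_s=\zeta_1(\cdot/s)$ be the compactly supported solution of $\Delta\zeta_s=\eta_s-\eta_{2s}$. Then
\[
 (\eta_s-\eta_{2s})*w=\nabla^2\zeta_s*(V^\perp\otimes\nabla w^\perp).
\]
For $1\le s\le R$, the mean square of this function on $B_R$ is $\preceq R^{-2\alpha}$ by Young's inequality. The same holds for $w-\eta_1*w$. For $s\ge R$, its gradient is bounded on $B_R$ by $C(a)s^{-1-\alpha}\log^C(es)$. Moreover $\eta_s*\nabla w\to0$ uniformly on $B_R$ as $s\to\infty$, since it does so at the origin and its gradient is $O(s^{-1}\log s)$. Summing over dyadic $s$ gives the first part of \eqref{boot}.

\medskip\noindent{\it Step 2.} The second part uses an integration by parts in the spirit of B\l ocki \cite{Blocki}. Let $\chi$ be a standard cutoff for $B_R$ in $B_{2R}$, and normalize $w_{2R}=0$. We compute with mollifications of $\phi_1,\phi_2$. This is legitimate because $\int\chi^2w(\det\nabla^2\phi_1-\det\nabla^2\phi_2)$ tends to zero with the mollification parameter.

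Set $q=\nabla w^\perp$. Since $\det\nabla^2\phi_1-\det\nabla^2\phi_2=\nabla\cdot(\cof\nabla^2\phi\,\nabla w)$, Caccioppoli's inequality gives, up to a vanishing error,
\[
 J:=\int\chi^2\nabla^2\phi(q,q)\le4\int w^2|\nabla\chi|^2(2+\nabla\cdot V)\preceq R^{-2\alpha}.
\]
In the last step we integrated by parts and used Step 1. Since $\nabla^2\phi=\mathrm{Id}+\nabla V$ and $\nabla\cdot q=0$,
\[
 \int\chi^2|q|^2=J+\int(q\cdot\nabla\chi^2)(q\cdot V)-\int\chi^2\nabla^2w(V^\perp,q).
\]
The second term is $\preceq R^{1-2\alpha}$. Because $-2\nabla^2\phi\le\nabla^2w\le2\nabla^2\phi$, the third is at most $2J^{1/2}(\int\chi^2|V|^2\Delta\phi)^{1/2}\preceq R^{1-\alpha}$. This proves \eqref{boot}.
\end{proof}

\subsection{The cheapest way to create a displacement}
For a periodic measure $\nu$, let $V_\nu$ be its displacement. Let $\Ent(\nu):=\int(\nu\log\nu-\nu+1)$ if $\nu$ has a density, and $\Ent(\nu)=\infty$ otherwise. If $\nu$ has a density with mean one, then $\Ent(\nu)=-\int\log\det\nabla^2\psi$, with the Hessian in the sense of Alexandrov \cite[Chapter 4]{Vil}. We define
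\[
 F(\tau):=\sup\Big\{\tau\sup_{\R^2}e_1\cdot V_\nu-\Ent(\nu)\ :\ \nu\text{ is $Q_1$-periodic with mean one}\Big\}.
\]
By scaling, $M^2F(1/M)$ is the supremum of $\sup e_1\cdot V_\nu-\Ent(\nu)$ among $Q_M$-periodic measures with mean one.

\begin{proposition}\label{prop:F}
As $\tau\to0$,
\begin{equation}\label{F}
 F(\tau)=\frac{\tau^2}{8\pi}\Big(\log\frac{32\pi}\tau-g_0+o(1)\Big).
\end{equation}
Moreover, for every $\eps>0$ there is $\delta>0$ such that, for all large $M$, some $Q_M$-periodic density $\nu$ with mean one satisfies
\begin{equation}\label{Flow}
 \inf_{\bar B_\delta}e_1\cdot V_\nu-\Ent(\nu)\ge M^2F(1/M)-\eps .
\end{equation}
\end{proposition}

We first construct the optimal profile in the plane. Let
\[
 u_0(x):=\frac{x_1}{4\pi}\big(\log(32\pi|x|)-1\big).
\]

\begin{lemma}\label{lem:profile}
There is a strictly convex function $\psi_\infty=\frac12|x|^2+u$ on $\R^2$, smooth with positive definite Hessian on $\R^2\setminus\{0\}$, such that $0\in\partial\psi_\infty(0)$ and the following holds with $A:=(\nabla^2\psi_\infty)^{-1}$.
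\begin{enumerate}
\item[(i)] $A$ and $\log\det A$ are locally integrable on $\R^2$.
\item[(ii)] $|\nabla(u-u_0)|+|x||\nabla^2(u-u_0)|\les|x|^{-1}\log|x|$ for $|x|\ge2$.
\item[(iii)] Let $\zeta$ be compactly supported and smooth away from the origin. Assume that $\zeta=\zeta_0+a\psi_\infty$ near the origin, with $\zeta_0$ smooth and $a\in\R$. Then
\[
 \int_{\R^2\setminus\{0\}}A:\nabla^2\zeta=\partial_1\zeta_0(0).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
{\it Step 1.} [The parametrization] In this proof $(r,s)$, with $r\ge0$, are cylindrical coordinates in $\R^3$, and $\varrho=(r^2+s^2)^{1/2}$. Let $\Omega=\{r>0\}\setminus\{(1,0)\}$. We write $\langle\cdot\rangle$ for the average over $\vartheta\in(0,2\pi)$ and set
\[
 d:=(1+r^2+s^2-2r\cos\vartheta)^{\frac12},\qquad N:=\langle d^{-1}\rangle .
\]
Thus $N$ is the Newtonian potential of the unit circle. We define two maps from $\Omega$ to $\R^2$ by
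\[
 y:=\tfrac14\big\langle d^{-3}(1-r\cos\vartheta,\ s)\big\rangle,\qquad x:=\tfrac r4\big\langle d^{-3}(\cos\vartheta-r,\ s\cos\vartheta)\big\rangle .
\]
Equivalently,
\begin{equation}\label{xy}
 y_1=\tfrac14(N+r\partial_rN+s\partial_sN),\quad y_2=-\tfrac14\partial_sN,\quad x_1=\tfrac r4\partial_rN,\quad x_2=y_2-sy_1 .
\end{equation}
In particular $y_1$ and $y_2$ are harmonic in $\R^3$ away from the circle. We have
\begin{equation}\label{CR}
 \partial_rx_1=r\partial_sy_2,\quad\partial_sx_1=-r\partial_ry_2,\quad\partial_rx_2=-r\partial_sy_1,\quad\partial_sx_2=r\partial_ry_1,
\end{equation}
that is $\nabla x=r\cof\nabla y$. The first two relations follow from \eqref{xy} and the harmonicity of $N$. For the last two, the difference of the two sides is respectively $\frac s4$ and $-\frac r4$ times
\[
 \langle d^{-3}\cos\vartheta-3rd^{-5}\sin^2\vartheta\rangle=\langle\partial_\vartheta(d^{-3}\sin\vartheta)\rangle=0 .
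\]

At infinity $N=\varrho^{-1}+O(\varrho^{-3})$. Writing $(r,s)=\varrho(\cos\alpha,\sin\alpha)$, we get the following expansions, which may be differentiated:
\begin{equation}\label{infty}
 y=\Big(0,\frac{\sin\alpha}{4\varrho^2}\Big)+O(\varrho^{-3}),\qquad x=\Big(-\frac{\cos^2\alpha}{4\varrho},0\Big)+O(\varrho^{-2}).
\end{equation}

Near the pole $(1,0)$ we use the complex variable $p=(r-1)+is$. We have $N=\frac2{\pi|p+2|}\mathbf K$, where $\mathbf K$ is the complete elliptic integral of the first kind with complementary modulus $k'=|p|/|p+2|$. Its classical expansion, which starts with $\log(4/k')$, shows that $N=a_0\log\frac8{|p|}+a_1$. Here $a_0,a_1$ are real analytic and equal $\frac1\pi$ and $0$ at the pole. By \eqref{xy},
\begin{equation}\label{pole}
 x=-\frac1{4\pi p}+O\Big(\log\frac1{|p|}\Big),\qquad y-x=\frac1{4\pi}\Big(\log\frac8{|p|}-\frac{s^2}{|p|^2},\ \frac{s(1-r)}{|p|^2}\Big)+O\Big(|p|\log\frac1{|p|}\Big).
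\end{equation}
The gradients of the two remainders are $O(1/|p|)$ and $O(\log\frac1{|p|})$ respectively. Hence $1/x$ and $1/y$ are $C^1$ near the pole, with derivative $-4\pi$ there. Each of $x$ and $y$ is therefore an orientation preserving diffeomorphism from a punctured neighborhood of the pole onto the exterior of a disc.

\medskip\noindent{\it Step 2.} [$\det\nabla y>0$ in $\Omega$] We argue as in the Rad\'o-Kneser-Choquet theorem. It is enough to show that, for every unit vector $\omega$, the function $v=\omega\cdot y$ has no critical point in $\Omega$.

We first claim that for every level $v_0$ the set $\{v>v_0\}$ is connected in $\{r\ge0\}\setminus\{(1,0)\}$. By Step 1, exactly one component meets a suitable punctured neighborhood of the pole. Suppose that there is another one. If it is bounded, or if $v_0\ge0$, then $v$ attains its supremum on it. Otherwise it contains a neighborhood of infinity. There $v$ is harmonic, $O(\varrho^{-2})$ and not identically zero, so it has mean zero on large spheres and takes positive values. The supremum is again attained. In all cases we contradict the maximum principle in $\R^3$. In the same way $\{v<v_0\}$ is connected.

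At a critical point in $\Omega$ with value $v_0$, the first nonzero Taylor term of $v-v_0$ is a planar harmonic polynomial of degree at least two. There are thus four short segments issuing from this point on which the sign of $v-v_0$ alternates. Join the ends of the two positive segments within $\{v>v_0\}$, and the ends of the two negative ones within $\{v<v_0\}$. We obtain two closed planar curves which meet at one point only and cross there. This is impossible.

\medskip\noindent{\it Step 3.} [Definition of $\psi_\infty$] By \eqref{CR}, $\det\nabla x=r^2\det\nabla y>0$. Moreover $x\to0$ at the axis and at infinity, and $x\to\infty$ at the pole. Hence $x$ is a proper local diffeomorphism over $\R^2\setminus\{0\}$, and so a covering. It has one sheet, since large values are taken once. The value $0$ is not taken. Otherwise all small values would be taken near an interior point, and some of them also near the axis. Thus $x:\Omega\to\R^2\setminus\{0\}$ is a diffeomorphism, and
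\[
 \frac{\partial y}{\partial x}=\nabla y\,(r\cof\nabla y)^{-1}=\frac{\nabla y\,\nabla y^{T}}{r\det\nabla y}
\]
is symmetric and positive definite, with determinant $r^{-2}$.

Since $y$ is bounded near $x=0$, the closed form $y\cdot dx$ is exact. Its potential $\psi_\infty$ extends continuously to the origin. It is convex on every line missing the origin, hence convex, and then strictly convex. Letting $\varrho\to\infty$ shows that $0\in\partial\psi_\infty(0)$.

We have $\det A=r^2$, $dx=r^2\det\nabla y\,dr\,ds$ and $\tr A\,dx=r^3|\nabla y|^2dr\,ds$. Since $|\nabla y|\les\varrho^{-3}$ at infinity, this gives (i). The leading term of $y-x$ in \eqref{pole} is exactly $\nabla u_0(-\frac1{4\pi p})$, which gives (ii).

\medskip\noindent{\it Step 4.} [Proof of (iii)] Let $\partial_i\zeta$ denote derivatives with respect to $x$. Since $A=r^2\cof\frac{\partial y}{\partial x}$, we have
\[
 A:\nabla^2\zeta\;dx_1\wedge dx_2=r^2(d\partial_1\zeta\wedge dy_2-d\partial_2\zeta\wedge dy_1).
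\]
By \eqref{CR}, $r\,dr\wedge dy_2=dx_1\wedge ds$ and $r\,dr\wedge dy_1=-dx_2\wedge ds$. Therefore
\[
 A:\nabla^2\zeta\;dx_1\wedge dx_2=d\big[r^2(\partial_1\zeta\,dy_2-\partial_2\zeta\,dy_1)+2s\,d\zeta\big].
\]
The function $\zeta$ vanishes near the pole. We apply Stokes' theorem on $\{r>\eps,\ \varrho<R\}$. The contribution of $\{r=\eps\}$ vanishes as $\eps\to0$, because $\nabla\zeta$ is bounded and $|\nabla x|=r|\nabla y|$. On $\{\varrho=R\}$ we have $\nabla\zeta=\nabla\zeta_0(0)+O(1/R)$. By \eqref{infty}, the contribution of this half circle converges as $R\to\infty$ to
\[
 \partial_1\zeta_0(0)\int_{-\pi/2}^{\pi/2}\Big(\frac14\cos^3\alpha+\sin^2\alpha\cos\alpha\Big)d\alpha=\partial_1\zeta_0(0).\qedhere
\]
\end{proof}

\begin{remark}
On the axis $y=\frac14(1+s^2)^{-3/2}(1,s)$. The density $\nabla\psi_\infty\#dx$ thus vanishes in the egg-shaped region given in polar coordinates by $|y|<\frac14\cos^2\theta$, $|\theta|<\frac\pi2$. It is unbounded near the tip $y=0$.
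\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:F}]
We periodize $\psi_\infty$ to get a competitor, and $A$ to get a calibration.

\medskip\noindent{\it Step 1.} [The competitor] Let $U=\partial_1\Delta^{-1}G_M$ on the torus $Q_M$. By \eqref{green} and the symmetries of the square, $\Delta^{-1}G_M$ equals $\frac{|x|^2}{8\pi}(\log\frac{|x|}M+g_0-1)$, up to a constant and a smooth term $O(|x|^4/M^2)$. Hence $|\nabla^2U|\les1/|x|$ on $Q_M$ and
\[
 U=u_0-X_Mx_1+O\Big(\frac{|x|^3}{M^2}\Big),\qquad X_M:=\frac1{4\pi}\Big(\log(32\pi M)-g_0-\frac12\Big),
\]
where the remainder may be differentiated. Let $\chi$ be a standard cutoff for $B_{\sqrt M}$ in $B_{2\sqrt M}$, and let $\Sigma$ be the annulus between these discs. We define the periodic function $u_M$ on $Q_M$ by
\[
 u_M:=\chi\,(u-X_Mx_1)+(1-\chi)U,\qquad\psi_M:=\tfrac12|x|^2+u_M .
\]
By Lemma \ref{lem:profile}(ii), $|u-u_0|\les\log^2M$ on $\Sigma$, and thus $|\nabla^2u_M-\nabla^2U|\les M^{-1}\log^2M$ there. In particular $\psi_M$ is convex for large $M$. It is the potential of $\nu_M:=\nabla\psi_M\#dx$, and $-X_Me_1\in\partial\psi_M(0)$. Thus $X_Me_1$ is a value of $V_{\nu_M}$.

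\medskip\noindent{\it Step 2.} [The calibration] For smooth periodic $\zeta$ we have $\int(\mathrm{Id}-\nabla^2U):\nabla^2\zeta=\partial_1\zeta(0)$. By Lemma \ref{lem:profile}, the field $P:=A-\mathrm{Id}+\nabla^2U$ therefore satisfies $\int P:\nabla^2(\chi\zeta)=0$ for all smooth $\zeta$, and $|P|\les M^{-1}\log M$ on $\Sigma$. Subtracting from $\zeta$ a suitable affine function $l$ and using Poincar\'e's inequality on $\Sigma$, we find
\[
 \Big|\int\chi P:\nabla^2\zeta\Big|=\Big|\int_\Sigma P:\big(\chi\nabla^2(\zeta-l)-\nabla^2(\chi(\zeta-l))\big)\Big|\les\frac{\log M}M\int_\Sigma|\nabla^2\zeta| .
\]
By the Hahn-Banach theorem there is a symmetric field $P'$ supported in $\bar\Sigma$, with $|P'|\les M^{-1}\log M$, such that $\int\chi P:\nabla^2\zeta=\int P':\nabla^2\zeta$ for all smooth $\zeta$. The periodic field
\[
 A_M:=\mathrm{Id}-\nabla^2U+\chi P-P'
\]
coincides with $A$ on $B_{\sqrt M}$ and is positive definite for large $M$. It satisfies
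\begin{equation}\label{calib}
 \int A_M:\nabla^2\zeta=\partial_1\zeta(0)\ \text{ for smooth periodic }\zeta,\qquad\int A_M:\nabla^2u_M=-X_M .
\end{equation}
For the second identity we split $u_M$ with a cutoff near the origin and use Lemma \ref{lem:profile}(iii).

\medskip\noindent{\it Step 3.} [Almost optimality] For every positive definite matrix $S$,
\begin{equation}\label{concave}
 \log\det S\le A_M:S-2-\log\det A_M .
\end{equation}
Let $\psi=\frac12|x|^2+\zeta$ be the potential of a density $\nu$ with mean one and finite entropy. If $\zeta$ is smooth, we integrate \eqref{concave} with $S=\nabla^2\psi$ and use \eqref{calib}. Doing the same for all translates of $\zeta$, we get
\[
 \sup(-\partial_1\zeta)+\int\log\det\nabla^2\psi\le\int(\tr A_M-2-\log\det A_M)=:\mathcal D .
\]
This extends to nonsmooth $\zeta$, because mollification does not decrease $\int\log\det\nabla^2\psi$ by Jensen's inequality. The left-hand side is $\sup e_1\cdot V_\nu-\Ent(\nu)$. Hence $M^2F(1/M)\le\mathcal D$.

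For $S=\nabla^2\psi_M$, \eqref{concave} is an equality on $B_{\sqrt M}$. Outside this disc $|A_MS-\mathrm{Id}|\les|x|^{-2}\log^2M$, so the defect in \eqref{concave} is $\les|x|^{-4}\log^4M$. By \eqref{calib} we conclude that, for large $M$,
\begin{equation}\label{almost}
 X_M-\Ent(\nu_M)\ge\mathcal D-CM^{-1}\log^4M\ge M^2F(1/M)-M^{-\frac12}.
\end{equation}

Since $\psi_\infty$ is strictly convex, $\psi_\infty^*$ is $C^1$, and $\nabla\psi_\infty^*(0)=0$. For $|y|\le1$ and large $M$ we have $V_{\nu_M}(y-X_Me_1)=X_Me_1+\nabla\psi_\infty^*(y)-y$. Thus \eqref{Flow} holds for a translate of $\nu_M$.

\medskip\noindent{\it Step 4.} [The value] Let $X(\tau):=\tau X_{1/\tau}$. This is the derivative of $\frac{\tau^2}{8\pi}(\log\frac{32\pi}\tau-g_0)$. We rescale $\nu_{1/\tau}$ to the unit torus and use it as a competitor for $F(\tau')$. By \eqref{almost}, for small $\tau$ and all $\tau'>0$,
\[
 F(\tau')\ge F(\tau)+(\tau'-\tau)X(\tau)-\tau^{\frac52}.
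\]
Let $\tau_0=\tau$ and $\tau_{i+1}=\tau_i-\tau_i^{5/4}$. Applying this inequality to $\tau_i$ and $\tau_{i+1}$ in both orders gives
\[
 \Big|F(\tau_i)-F(\tau_{i+1})-\int_{\tau_{i+1}}^{\tau_i}X\Big|\les\tau_i^{\frac52}\log\frac1{\tau_i}.
\]
Since $0\le F(\tau_i)\le\tau_i\to0$, summation yields $F(\tau)=\int_0^\tau X+O(\tau^{9/4}\log\frac1\tau)$. This is \eqref{F}.
\end{proof}

\section{Application to the optimal matching problem}\label{sec:appl}

\subsection{Quantitative bounds on $T$}
Let $f$ be a $\lambda$-tilt. Summing Lemma \ref{lem:data} over the dyadic radii, we get for every $z$ and $r\le L/100$
\begin{equation}\label{goodprob}
 \PP^f[z\text{ is not $(r,b)$-good}]\le e^{-cb}\qquad\text{if }C(\lambda^2+\log r)\le b\le r^2 .
\end{equation}

\begin{lemma}\label{lem:reg}
Let $f$ be a $\lambda$-tilt and $C\lambda\le r\le L/100$. Then
\begin{equation}\label{regprob}
 \PP^f[\mu\text{ is not $r$-regular}]\le e^{-cr^2}
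\end{equation}
and
\begin{equation}\label{expmom}
 \EE^f\Big[\exp\Big(2\lambda\sup_{\bar B_\lambda}|V-H_\lambda|\Big)\Big]\le e^{C\lambda^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $i\ge1$ be an integer with $r\sqrt i\le L/100$, and let $z\in r\Z^2\cap B_{2^{i+1}r}$. Write $H_{r\sqrt i}(z)-H_r(0)=\int g\,d\mu$. Then $\int g=0$, $|g|\les1/r$ and $\|g\|_2^2\les i$. Moreover $|g(y)|\les2^ir/|y|^2$ on $Q_L\setminus B_{2^{i+3}r}$, so that $|\int ge^f|\les\lambda\int|g|/|y|\les\lambda i$. By \eqref{bernstein} and \eqref{goodprob}, outside an event of probability $5e^{-cr^2i}$ we have $|H_{r\sqrt i}(z)-H_r(0)|\le ri$ and $z$ is $r\sqrt i$-good.

There are at most $C4^i$ such points $z$. Hence these properties hold for all $i$ and $z$ outside an event of probability $e^{-cr^2}$. In that case \eqref{lin3} gives $|V-H_r|\les ri$ on $\bar B_{2^ir}$, and in particular $|x_L-H_r|\les r$. If $r\sqrt i>L/100$, then $|V-x_L|\le2L\les ri$ trivially. This proves \eqref{regprob} for a suitable constant $C_1$ in \eqref{regular}.

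For \eqref{expmom}, let $r_j=2^jC\lambda\le L/100$. If $j$ is the first index for which $0$ is $r_j$-good, the supremum is at most $Cr_j+|H_\lambda-H_{r_j}|$ by \eqref{lin3}. For $j\ge1$ this event has probability at most $e^{-c4^j\lambda^2}$. The formula for the Laplace transform of a Poisson process gives $\EE^f[e^{4\lambda|H_\lambda-H_{r_j}|}]\le e^{C(j+1)\lambda^2}$. By the Cauchy-Schwarz inequality, these events contribute at most $\sum_j\exp((C2^j-c4^j)\lambda^2)\le e^{C\lambda^2}$. The event that there is no such $j$ has probability at most $e^{-cL^2}$. On it we argue in the same way, bounding the supremum by $L+|H_\lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:bounds}]
Let $C\le r\le L/100$ and
\[
 S_\ell:=\sup\{|H_r-H_s|\ :\ r\le s\le\min(2\ell,L/10)\}.
\]
If $\mu$ is $r$-regular, then \eqref{lin2} and \eqref{lin3} give $|x_L-p_\ell|^2\les r^2\log(e\ell/r)+S_\ell^2$ for $r\le\ell\le L/20$. This extends to larger $\ell$ because $p_\ell=0$ for $\ell\ge L/20$. By \eqref{osc},
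\begin{equation}\label{ES}
 |x_L|^2\les r^2\log\frac{eL}r+S_L^2,\qquad\cE(\ell)\les r^2\log\frac{e\ell}r+S_\ell^2 .
\end{equation}
The process $s\mapsto H_r-H_s$ has independent centered increments. Its jumps are at most $1/r$ and its covariance is $\frac1{4\pi}\log(s/r)\,\mathrm{Id}$. By Doob's inequality, \eqref{bernstein} holds for its running maximum:
\[
 \PP[S_\ell\ge u]\le4\exp\Big(-c\min\Big\{\frac{u^2}{\log(2\ell/r)},\,ur\Big\}\Big).
\]
We apply this with $\ell=L$ and $u^2=r^2\log(L/r)$. We also apply it for each integer $i\ge0$ with $\log(2\ell/r)=2^i$ and $u^2=2^i(r^2+C\log(i+2))$, and sum over $i$. Outside an event of probability $e^{-cr^2}$ we obtain, for all $\ell\ge2r$,
\begin{equation}\label{Sbound}
 S_L^2\le r^2\log\frac Lr,\qquad S_\ell^2\le C\Big(r^2+\log\log\log\frac{16\ell}r\Big)\log\frac\ell r .
\end{equation}
Let $r_*$ be the smallest dyadic $r\in[C,L/100]$ such that $\mu$ is $r$-regular and \eqref{Sbound} holds, and let $r_*=L$ if there is none. By \eqref{regprob}, $\PP[r_*>r]\le Ce^{-cr^2}$ for all $r$. Estimates \eqref{main1} and \eqref{main2} follow from \eqref{ES} and \eqref{Sbound}, and \eqref{main3} follows from Lemma \ref{lem:mean}.
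\end{proof}

\subsection{The integral test}

\begin{proof}[Proof of Theorem \ref{theo:test}]
We realize all the periodic processes by restricting to $Q_L$ one Poisson process on $\R^2$. Then $S(R):=H_1-H_R$ does not depend on $L$ as long as $R<L/2$.

\medskip\noindent{\it Step 1.} [Coupling with a Brownian motion] The increments $S(e^{k+1})-S(e^k)$, $k\ge0$, are independent centered compound Poisson vectors with covariance $\frac1{4\pi}\mathrm{Id}$. Their L\'evy measures have third moments $\les e^{-k}$. By Lindeberg's method, replacing such an increment by a Gaussian vector with the same covariance changes the expectation of a test function $\zeta$ by at most $Ce^{-k}\|\nabla^3\zeta\|_\infty$. Mollifying Lipschitz functions at scale $e^{-k/3}$, we see that the two laws are at $W_1$ distance $\les e^{-k/3}$.

On an extended probability space there is thus a standard planar Brownian motion $W$ such that $\sup_k|S(e^k)-W_k/\sqrt{4\pi}|<\infty$ almost surely. The oscillations of $S$ on $[e^k,e^{k+1}]$ and of $W$ on $[k,k+1]$ have uniformly exponential tails, so they are almost surely $O(\log k)$. Hence, almost surely,
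\[
 \fint_{B_\ell}S(|z|)\,dz=\frac{W_{\log\ell}}{\sqrt{4\pi}}+O(\log\log\ell)\qquad\text{as }\ell\to\infty .
\]
The left-hand side is the integral in \eqref{mean} with $\rho=1$. If $\mu$ is $r$-regular, then $|x_L-H_1|\les r^2$ by \eqref{lin1} and \eqref{lin3}. Now use \eqref{mean}, \eqref{osc} and $|W_s|=O(s^{2/3})$. For each $r$ there are a constant $C(r)$ and an almost surely finite $\ell_1$, independent of $L$, such that
\begin{equation}\label{BM}
 \Big|\cE(\ell)-\frac1{4\pi}|W_{\log\ell}|^2\Big|\le C(r)\log\ell\qquad\text{if $\mu$ is $r$-regular and }\ell_1\le\ell\le\frac L{20}.
\end{equation}

\medskip\noindent{\it Step 2.} [Conclusion] We recall Kolmogorov's test in the plane, see \cite{SW}. Let $\tilde h$ be nondecreasing and unbounded. If $\int^\infty\tilde he^{-\tilde h}\frac{ds}s<\infty$, then almost surely $|W_s|^2\le2s\tilde h(s)$ for all large $s$. Otherwise this inequality almost surely fails for arbitrarily large $s$. The convergence of the integral is not affected by adding a constant to $\tilde h$. We apply the test to $\tilde h(s)=h(e^s)\pm2\pi C(r)$.

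In the divergent case, \eqref{BM} and \eqref{regprob} give $\limsup_L\PP[\mathcal A(\ell_0,L)]\le e^{-cr^2}$ for every large $r$. In the convergent case they show that the bound holds on $[\ell_0,L/20]$ with probability at least $1-e^{-cr^2}-o(1)$ as $\ell_0\to\infty$, uniformly in $L\ge100r$. On $[L/20,L]$ we have $\cE(\ell)\les r_*^2\log L$ by \eqref{ES} and \eqref{Sbound}. This suffices because $h$ is unbounded.
\end{proof}

\begin{remark}\label{rem:centre}
In \cite{GHO18} the shift is the barycenter of the cell of the point of $\mu$ closest to the origin. If $r_*<L$, this point lies in $B_{r_*}$. By \eqref{regular} the two shifts then differ by $O(r_*)$, so that Theorem \ref{theo:bounds} holds for either.

No choice of the shift gives a simple logarithm. Indeed, suppose that for some $x'$ we have $\fint_{B_\ell(x')}|T-(x-x')|^2\le r^2\log\ell$ for $r\le\ell\le L$. For large $L$, Lemma \ref{lem:mono}(i) gives $|x_L-x'|\le C(r)$, and thus $\cE(\ell)\le C(r)\log\ell$ for $C(r)\le\ell\le L/2$. By \eqref{BM} and Kolmogorov's test, the probability of this event tends to zero as $L\to\infty$.
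\end{remark}

\subsection{Sharp tails}\label{sec:tails}
We treat the two cases of Theorem \ref{theo:tails} together, with the notation
\begin{align*}
 Z&=x_L,&\cO&=0,&\sK&=K_L,&g&=g_0&&\text{in the first case},\\
 Z&=\xi_\ell,&\cO&=\cO(\ell),&\sK&=(1-|y|^2/\ell^2)_+K,&g&=\tfrac34&&\text{in the second}.
\end{align*}
Then $\cZ^2=|Z|^2+\cO$ and $\gamma=\log8-g$. The kernel $\sK$ is odd, and $|\sK-K|\les|y|/\ell^2$ on $B_{\ell/2}$. For every unit vector $\omega$,
\begin{equation}\label{var}
 \int_{Q_L\setminus B_\rho}(\omega\cdot\sK)^2=\frac1{4\pi}\Big(\log\frac\ell\rho-g\Big)+o(1)\qquad\text{as }\frac\ell\rho\to\infty .
\end{equation}
In the first case this follows from the symmetries of the square, an integration by parts and \eqref{green}. In the second it is a direct computation.

If $\mu$ is $r$-regular and $r,\rho\le\ell/20$, then Lemma \ref{lem:mean} gives
\begin{equation}\label{Zrep}
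 Z=x_L-H_\rho+\int(\sK-K\chi_{B_\rho})(-y)\,d\mu(y)+O\Big(\frac{r^2}\ell\log^2\frac\ell r\Big);
\end{equation}
in the first case this is trivial. For a $\lambda$-tilt $f$, \eqref{osc} and \eqref{goodprob} with $r=\ell$ give
\begin{equation}\label{Otail}
 \PP^f[\cO\ge Cb]\le e^{-cb}\qquad\text{for }C(\lambda^2+\log\ell)\le b\le\ell^2 .
\end{equation}
Finally we set
\[
 n:=\log\frac\ell t\to\infty,\qquad r_1:=\frac{\Theta t}{\sqrt n}.
\]
We choose the universal constant $\Theta$ so large that, by \eqref{regprob} and \eqref{Otail},
\begin{equation}\label{r1}
 \PP[\mu\text{ is not $r_1$-regular}]+\PP[\cO\ge C(r_1^2+\log\ell)]\le2e^{-4\pi t^2/n}.
\end{equation}
This is negligible compared with the probabilities in the theorem.

\begin{proof}[Proof of Theorem \ref{theo:tails}(i)]
Let $S=\int_{Q_L\setminus B_{r_1}}\sK(-y)\,d\mu$. Outside the events in \eqref{r1}, we get from \eqref{Zrep} with $\rho=r=r_1$, \eqref{lin1} and \eqref{lin3} that
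\[
 \cZ=|S|+O(r_1+\log^{\frac12}\ell)=|S|+o(t).
\]
For fixed $q\in\R^2$, the function $\frac tnq\cdot\sK$ tends to zero uniformly outside $B_{r_1}$. By \eqref{var},
\[
 \frac n{t^2}\log\EE\Big[\exp\Big(\frac tnq\cdot S\Big)\Big]\to\frac{|q|^2}{8\pi}.
\]
By the G\"artner-Ellis theorem \cite{DZ}, $S/t$ satisfies a large deviation principle with speed $t^2/n$ and rate function $2\pi|\cdot|^2$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:tails}(ii)]
Let $\lambda:=4\pi t/n$. Then $\lambda^2/\log\ell\to\infty$ and $\ell/\lambda=ne^n/(4\pi)$. Fix $\eps\in(0,\frac14)$. We will choose a large universal constant $r$, then $\delta\in(0,\eps)$, then $m\ge r$, and then $M$. The symbol $o(\cdot)$ refers to the sequence $(t,\ell,L)$ with these parameters fixed. All estimates are uniform in the unit vector $\omega$.

\medskip\noindent{\it Step 1.} [The tilt] Let $k(y)=\omega\cdot K(-y)$, and define the $\lambda$-tilt
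\begin{equation}\label{tilt}
 f(y):=\lambda k(y)\chi_{B_{m\lambda}\setminus B_\lambda}(y)+\lambda\,\omega\cdot\sK(-y)\chi_{Q_L\setminus B_{m\lambda}}(y).
\end{equation}
Set
\[
 c_1:=\int_{\R^2\setminus B_1}\Big(e^k-1-k-\frac{k^2}2\Big),\qquad c_2:=\frac{\log(32\pi)}{8\pi}-c_1 .
\]
Since $f$ is odd, \eqref{var} and dominated convergence give
\begin{equation}\label{norm}
 \lambda^{-2}\int(e^f-1)=\frac1{8\pi}\Big(\log\frac\ell\lambda-g\Big)+c_1+o(1).
\end{equation}
Let $I:=\int(e^f-1)-\lambda t$. Then
\[
 I+c_2\lambda^2=-\frac{\lambda^2}{8\pi}\big(n-\log n-\gamma+o(1)\big)=-\frac{2\pi t^2}{n+\log n+\gamma+o(1)}.
\]
It is therefore enough to show that, eventually along the sequence,
\begin{equation}\label{goal}
 \big|\log\PP[\cZ\ge t]-I-c_2\lambda^2\big|\le C\eps\lambda^2 .
\end{equation}

We define the contribution of the core by $\cC:=\omega\cdot(x_L-H_\lambda)$. If $\mu$ is $r'$-regular for some $r'\le r_1$, then \eqref{Zrep} with $\rho=\lambda$ gives
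\begin{equation}\label{split}
 \lambda\,\omega\cdot Z=\lambda\cC+\int f\,d\mu+o(\lambda^2).
\end{equation}
Indeed $r_1\sim\lambda\sqrt n$, while $\ell/\lambda$ is exponentially large in $n$. Hence both the error in \eqref{Zrep} and $\int_{B_{m\lambda}}|\sK-K|\,d\mu$ are $o(\lambda)$.

\medskip\noindent{\it Step 2.} [A small torus] Consider a torus of side $M\lambda$, with one side parallel to $\omega$. Primes denote the objects associated with a configuration $\mu'$ on it. In particular $f'$ is given by \eqref{tilt}, with the periodic kernel of this torus in place of $\sK$. Let $X^+$ and $X^-$ be the supremum and the infimum of $\omega\cdot V'$ over $\bar B_{\delta\lambda}$, and set $\cC^\pm:=X^\pm-\omega\cdot H'_\lambda$. Let $\cR$ and $\cR'$ be the events that $\mu$ and $\mu'$, respectively, are $r\lambda$-regular.

By \eqref{expmom}, \eqref{regprob} and the Cauchy-Schwarz inequality, we can fix a universal $r$ with the following property. Under any coupling of $\lambda$-tilted laws for $\mu$ and $\mu'$,
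\begin{equation}\label{negl}
 (\cR\cap\cR')^c\text{ contributes at most $e^{(c_2-1)\lambda^2}$ to the expectations of $e^{\lambda\cC}$ and $e^{\lambda\cC^\pm}$.}
\end{equation}
We claim that for $\delta$ small, and then $M$ large depending on $m$, eventually
\begin{equation}\label{core}
 \EE^{f'}[e^{\lambda\cC^+}\chi_{\cR'}]\le e^{(c_2+\eps)\lambda^2},\qquad\EE^{f'}[e^{\lambda\cC^-}\chi_{\cR'}]\ge e^{(c_2-\eps)\lambda^2}.
\end{equation}

Write $\lambda\,\omega\cdot H_\lambda'=\int f''d\mu'$. Then $f''$ is a $\lambda$-tilt, and on $\cR'$ we have $|\int(f'-f'')d\mu'|\les m^3M^{-2}\lambda^2$. As in \eqref{norm}, both $\lambda^{-2}\int(e^{f'}-1)$ and $\lambda^{-2}\int(e^{f''}-1)$ equal $\frac1{8\pi}(\log M-g_0)+c_1$, up to errors which vanish as $M\to\infty$. By \eqref{RN} and \eqref{F}, up to such an error,
\begin{equation}\label{untilt}
 \lambda^{-2}\log\EE^{f'}[e^{\lambda\cC^\pm}\chi_{\cR'}]\approx\lambda^{-2}\log\EE[e^{\lambda X^\pm}\chi_{\cR'}]-M^2F(1/M)+c_2 .
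\end{equation}

We rescale lengths by $\lambda$ and masses by $\lambda^2$. Under $\PP$, the resulting random measure on $Q_M$ satisfies a large deviation principle in the weak topology, with speed $\lambda^2$ and good rate function $\Ent$. This is Sanov's theorem in its Poisson form \cite{FP}. On nonzero measures, $X^+/\lambda$ and $X^-/\lambda$ are bounded functionals, which are respectively upper and lower semicontinuous. We may thus use the two halves of Varadhan's lemma \cite{DZ}.

On $\cR'$ we have $|\kappa'-1|\le M^{-1/2}$ for large $M$. A measure $\nu$ with mean $\kappa'$ satisfies $\Ent(\nu)\ge\kappa'\Ent(\nu/\kappa')$. Hence
\[
 \limsup\lambda^{-2}\log\EE[e^{\lambda X^+}\chi_{\cR'}]\le\sup_{|\kappa'-1|\le M^{-1/2}}\kappa'M^2F\Big(\frac1{\kappa'M}\Big).
\]
By \eqref{F}, the right-hand side is at most $M^2F(1/M)+\eps/2$ for large $M$. On the other hand, by \eqref{Flow} we can choose $\delta$ such that for all large $M$
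\[
 \liminf\lambda^{-2}\log\EE[e^{\lambda X^-}]\ge M^2F(1/M)-\eps/2 .
\]
We may insert $\chi_{\cR'}$ in this expectation, by \eqref{RN} and \eqref{negl} for the tilt $f''$. In view of \eqref{untilt}, this proves \eqref{core}.

\medskip\noindent{\it Step 3.} [Locality] Since $f=f'$ on $B_{m\lambda}$, we can couple $\mu$ with law $\PP^f$ and $\mu'$ with law $\PP^{f'}$ so that they agree on $B_{m\lambda}$ and are independent elsewhere. We write $\hat\PP$ and $\hat\EE$ for this coupling.

On $\cR\cap\cR'$ we apply Lemma \ref{lem:local} to $\phi_1(y)=\lambda^{-2}\phi(\lambda y)-\lambda^{-1}H_\lambda\cdot y$ and to its analogue $\phi_2$ for $\mu'$. The assumptions hold with $a=C(r)$, for the following reasons. The ratio $\kappa/\kappa'$ is close to one if $M$ and $L/\lambda$ are large. The growth condition follows from \eqref{regular} and from $|x_L-H_\lambda|\les r^2\lambda$. The last condition follows from \eqref{lin2}, since $\tilde H_{R\lambda}-H_\lambda$ depends only on the points in $B_{2R\lambda}$. Choosing $m\ge m_0(a,\delta)$, we obtain
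\begin{equation}\label{sandwich}
 \cC^--\delta\lambda\le\cC\le\cC^++\delta\lambda\qquad\text{on }\cR\cap\cR'.
\end{equation}
Together with \eqref{negl} and \eqref{core}, this gives
\begin{equation}\label{coreup}
 \EE^f[e^{\lambda\cC}]\le e^{(c_2+3\eps)\lambda^2}.
\end{equation}

\medskip\noindent{\it Step 4.} [Upper bound] If $\cZ\ge t$, then $|Z|\ge t-\cO/t$. Hence $\omega\cdot Z\ge t-1-\cO/t$ for one of $C\sqrt t=e^{o(\lambda^2)}$ equally spaced directions $\omega$. Let $\cR_1$ be the event that $\mu$ is $r_1$-regular. Its complement is negligible by \eqref{r1}. By \eqref{RN} and \eqref{split},
\[
 \PP\big[\cR_1\cap\{\omega\cdot Z\ge t-1-\cO/t\}\big]\le e^{I+o(\lambda^2)}\,\EE^f\big[e^{\lambda\cC+4\pi\cO/n}\chi_{\cR_1}\big].
\]
On $\cR_1$ we have $\cO\les t^2$ by \eqref{osc}. Let $C_2$ be a large universal constant. By \eqref{expmom}, \eqref{Otail} and the Cauchy-Schwarz inequality, the event $\{\cO\ge C_2\lambda^2\}$ contributes to the last expectation at most
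\[
 e^{C\lambda^2}\sum_{j\ge0}\exp\Big(\Big(\frac Cn-c\Big)2^jC_2\lambda^2\Big)\le e^{c_2\lambda^2}.
\]
On its complement $\cO/n=o(\lambda^2)$, and \eqref{coreup} applies. This proves the upper bound in \eqref{goal}.

\medskip\noindent{\it Step 5.} [Lower bound] We work under $\hat\PP$ and set
\[
 Y:=\lambda\cC^-+\int_{B_{m\lambda}}f\,d\mu,\qquad Y':=\int_{Q_L\setminus B_{m\lambda}}f\,d\mu,\qquad\mathcal J:=\big\{2\delta\lambda^2\le Y+Y'-\lambda t\le4\delta\lambda^2\big\}.
\]
On $\mathcal J\cap\cR\cap\cR'$ we have $\cZ\ge\omega\cdot Z\ge t$, by \eqref{split} and \eqref{sandwich}. On this event we also have $-\int f\,d\mu\ge\lambda\cC^--\lambda t-4\delta\lambda^2$. By \eqref{RN} and \eqref{negl},
\begin{equation}\label{low}
 \PP[\cZ\ge t]\ge e^{I-4\delta\lambda^2}\Big(\hat\EE\big[e^{\lambda\cC^-}\chi_{\cR'}\,\hat\PP[\mathcal J\,|\,\mu']\big]-e^{(c_2-1)\lambda^2}\Big).
\end{equation}

The variable $Y$ is a function of $\mu'$, and $|Y|\le C(r,m)\lambda^2$ on $\cR'$. The variable $Y'$ is independent of $\mu'$. By \eqref{var}, its mean is $\lambda t+O(\lambda^2\log n)$. If we replace the intensity $e^f$ by $e^{(1+\theta)f}$ outside $B_{m\lambda}$, with $|\theta|\le1$, the variance of $Y'$ is $\sim\lambda^2n$. Given $\mu'\in\cR'$, we can therefore choose $\theta=O(n^{-1}\log n)$ such that the new mean of $Y'$ is the center of the interval prescribed by $\mathcal J$.

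Since $\lambda^2n=o(\lambda^4)$, Chebyshev's inequality shows that $\mathcal J$ has probability at least $\frac12$ under the new law. On $\mathcal J$, the logarithm of the density of the new law with respect to the old one is $O(\theta^2\lambda^2n+|\theta|\lambda^2)=o(\lambda^2)$. Hence $\hat\PP[\mathcal J\,|\,\mu']\ge e^{-o(\lambda^2)}$ uniformly on $\cR'$. Inserting this and \eqref{core} into \eqref{low} gives the lower bound in \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKT} M. Ajtai, J. Koml\'os, G. Tusn\'ady, \emph{On optimal matchings}, Combinatorica 4 (1984), 259--264.
\bibitem{AST} L. Ambrosio, F. Stra, D. Trevisan, \emph{A PDE approach to a 2-dimensional matching problem}, Probab. Theory Related Fields 173 (2019), 433--477.
\bibitem{AGGT} V. Armegioiu, M. Goldman, F. Grotto, D. Trevisan, \emph{Exact asymptotics for the 2D Euclidean random matching problem}, arXiv:2609.08717.
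\bibitem{BBH} F. Bethuel, H. Brezis, F. H\'elein, \emph{Ginzburg-Landau vortices}, Birkh\"auser, 1994.
\bibitem{Blocki} Z. B\l ocki, \emph{Uniqueness and stability for the complex Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003), 1697--1701.
\bibitem{Cordero} D. Cordero-Erausquin, \emph{Sur le transport de mesures p\'eriodiques}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 199--202.
\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large deviations techniques and applications}, second edition, Springer, 1998.
\bibitem{Don} S. K. Donaldson, \emph{A generalised Joyce construction for a family of nonlinear partial differential equations}, J. G\"okova Geom. Topol. 3 (2009), 1--8.
\bibitem{Fig} A. Figalli, \emph{The Monge-Amp\`ere equation and its applications}, European Mathematical Society, 2017.
\bibitem{FP} D. Florens, H. Pham, \emph{Large deviation probabilities in estimation of Poisson random measures}, Stochastic Process. Appl. 76 (1998), 117--139.
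\bibitem{GH22} M. Goldman, M. Huesmann, \emph{A fluctuation result for the displacement in the optimal matching problem}, Ann. Probab. 50 (2022), 1446--1477.
\bibitem{GHO18} M. Goldman, M. Huesmann, F. Otto, \emph{A large-scale regularity theory for the Monge-Amp\`ere equation with rough data and application to the optimal matching problem}, arXiv:1808.09250.
\bibitem{GHO21} M. Goldman, M. Huesmann, F. Otto, \emph{Quantitative linearization results for the Monge-Amp\`ere equation}, Comm. Pure Appl. Math. 74 (2021), 2493--2560; arXiv:1905.09678.
\bibitem{GHO23} M. Goldman, M. Huesmann, F. Otto, \emph{Almost sharp rates of convergence for the average cost and displacement in the optimal matching problem}, arXiv:2312.07995.
\bibitem{GKT} M. Goldman, L. Koch, D. Trevisan, \emph{Large-scale regularity theory for optimal $p$-transport maps and application to concentration in the matching problem}, arXiv:2611.25660.
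\bibitem{Joyce} D. Joyce, \emph{Explicit construction of self-dual 4-manifolds}, Duke Math. J. 77 (1995), 519--552.
\bibitem{Peyre} R. Peyre, \emph{Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance}, ESAIM Control Optim. Calc. Var. 24 (2018), 1489--1501.
\bibitem{SW} T. Shiga, S. Watanabe, \emph{Bessel diffusions as a one-parameter family of diffusion processes}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 27 (1973), 37--46.
\bibitem{Vil} C. Villani, \emph{Topics in optimal transportation}, American Mathematical Society, 2003.
\end{thebibliography}
\end{document}
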